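\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{phase}{Phase $(\rho,D)$}
\newtheorem*{run}{Run with Parameter $q$}
\newtheorem*{algo}{Algorithm \textsc{Explore}}
\newtheorem*{block}{Block Gadget}
\newtheorem*{graphG}{Graph $G_n$}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Randomization Helps in\\ Competitive Exploration of Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
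We give a randomized algorithm with competitive ratio $\frac n2+o(n)$ for visiting all $n$ vertices of an unknown, strongly connected, edge-weighted directed graph.
The best deterministic ratio is exactly $n-1$, by a result of Foerster and Wattenhofer~[TCS'16], and it was open whether randomization allows any improvement.
We also raise their lower bound for randomized algorithms from $\frac n4$ to $\frac{5n}{18}$.
For unweighted graphs, where the deterministic ratio is about $\frac n2$, we obtain an upper bound of $\frac{3n}{8}+o(n)$ and a lower bound of $\frac{5n}{36}-1$.
The exact leading constants remain open.
\end{abstract}

\section{Introduction}

We study an agent that is placed at a vertex $s$ of an unknown, strongly connected directed graph with $n$ vertices and nonnegative edge weights.
When it visits a vertex, it learns the outgoing edges, their weights and the identifiers of their heads.
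It can follow edges only in their direction and pays the weight of an edge each time it uses it.
Its task is to visit every vertex and to come back to $s$.
Let $\opt$ be the least weight of a closed walk through all vertices.
A randomized algorithm is \emph{$c(n)$-competitive} if its expected cost is at most $c(n)\cdot\opt$ on every graph with $n$ vertices.
The graph is fixed before the random choices are made, i.e., the adversary is oblivious.

Foerster and Wattenhofer~\cite{FW16} solved the deterministic version of this problem: the nearest-neighbor algorithm is $(n-1)$-competitive, and no deterministic algorithm does better.
For randomized algorithms they proved a lower bound of $\frac n4$.
As Balig\'acs, H\k{a}z{\l}a and Volk~\cite{BHV26} recently pointed out, no randomized algorithm with a better guarantee than the deterministic one has been known for directed graphs.

\paragraph*{Our Results.}
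We settle the question whether randomization helps.
Our algorithm has competitive ratio $\frac n2+O(n^{6/7})$, which is asymptotically half of the deterministic ratio, and it needs to know neither $n$ nor $\opt$.
It repeatedly moves to a random vertex among those that are almost closest, and it learns from its own cost what ``almost'' has to mean.
We complement this with a lower bound of $\frac{5n}{18}$, which shows that the bound $\frac n4$ is not tight.
Both results carry over to unweighted graphs with different constants, so randomization helps there as well.
Our upper and lower bounds do not match.

\paragraph*{Related Work.}
The undirected problem goes back to Kalyanasundaram and Pruhs~\cite{KP94}.
Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ26} recently gave a constant-competitive deterministic algorithm for it, and Balig\'acs~\cite{Bal26} proved a deterministic lower bound of $4$.
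Randomization was first shown to help on undirected cycles, where it achieves a ratio below $1.315$~\cite{BHV26}, while the deterministic ratio is $(1+\sqrt3)/2$~\cite{MMO09}.

For unweighted directed graphs, the deterministic ratio is $\frac n2+\frac12-\frac1n$, and the previous randomized lower bound is roughly $\frac n8$~\cite{FW16}.
We use two ideas from that paper.
One is that the nearest unvisited vertex is never farther away than the next unvisited vertex on an optimum tour.
The other is a lower bound construction in which the agent repeatedly has to choose between two edges that look the same.
Our construction offers three such edges.

A different directed model asks the agent to traverse all edges, whose heads it cannot see in advance~\cite{DP99,AH00,FT05}.
There, competitive ratios are expressed in terms of the Eulerian deficiency of the graph.
Our results do not concern that model.

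\paragraph*{Outline.}
Section~\ref{sec:upper} presents and analyzes the algorithm.
Section~\ref{sec:lower} contains the lower bound.
In Section~\ref{sec:conclusion} we derive the bounds for unweighted graphs.

\section{Upper Bound of \texorpdfstring{$n/2+o(n)$}{n/2+o(n)}}\label{sec:upper}

Fix an optimum tour.
The agent can be forced into an expensive move only at a vertex that is followed, on this tour, by a long stretch without unvisited vertices.
A deterministic agent can be lured to such a vertex every time.
However, only one unvisited vertex at a time can be followed by a stretch longer than $\opt/2$.
If the agent chooses at random from a set that contains the next unvisited vertex of the tour, it typically avoids this trap with probability at least $\frac12$.

The difficulty is that the next vertex of the tour need not be a nearest one.
The set of choices must be large enough to contain it, but must not contain options that are needlessly expensive.
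We therefore work with two guesses: $\rho$ for $\opt/2$, and $D$ for the weight of the longest stretch without unvisited vertices.
The guesses are revised whenever the cost per move turns out to exceed $\rho$ by too much.
We prove the following.

\begin{theorem}\label{thm:upper}
The algorithm \textsc{Explore} defined below has competitive ratio $\frac n2+O(n^{6/7})$.
\end{theorem}

\subsection{The Algorithm}

Let $U$ denote the current set of unvisited vertices.
For $v\in U$, let $d(v)$ be the least weight of a path from the agent's location to $v$ on which all other vertices are visited, and let $d(v)=\infty$ if there is no such path.
The agent knows all finite values $d(v)$.
We write $\delta=\min_{v\in U}d(v)$.
A \emph{step} to $v$ follows such a path and costs $d(v)$.
Exploration consists of exactly $n-1$ steps and the return to $s$.

Let $q\ge10$ be an integer and $\eps=1/q$.

\begin{phase}
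A phase has parameters $\rho>0$ and $D\in[\rho,2\rho]$. It repeats the following.
\begin{enumerate}
\item If $\delta>D$, abort the phase.
\item If $\delta\le\rho$, let $S=\{v\in U: d(v)\le\delta+\eps\rho\}$ and call the coming step \emph{short}.
Otherwise, let $S=\{v\in U: d(v)\le D\}$ and call it \emph{long}.
\item Make a step to a uniformly random vertex of $S$.
\item If the $t$ steps made so far in this phase have cost more than $\bigl((1+3\eps)t+17q^4\bigr)\rho$, abort the phase.
\end{enumerate}
\end{phase}

Every step of a phase costs at most $2\rho$.
The \emph{epoch} with parameter $\rho$ consists of the $q+1$ phases $(\rho,D)$ with $D=\rho,(1+\eps)\rho,(1+2\eps)\rho,\dots,2\rho$.
Each of them starts when the previous one is aborted.
The epoch \emph{fails} if its last phase is aborted.

\begin{run}
As long as $\delta=0$, make a step of cost $0$.
Then start an epoch with $\rho=\delta/2$.
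Whenever an epoch fails, multiply $\rho$ by $1+\eps$ and start a new epoch.
\end{run}

Since $\rho$ grows geometrically, only finitely many phases are aborted between two steps.

\begin{algo}
For $i=0,1,2,\dots$, make the next $2^i$ steps by a new run with parameter $q_i=\max\{10,\lceil2^{i/7}\rceil\}$.
As soon as all vertices are visited, return to $s$ along a shortest path.
\end{algo}

\subsection{Gaps on the Optimum Tour}

The notions in this subsection are used only in the analysis.
Fix a closed walk $W$ of weight $\opt$ through all vertices.
It may repeat vertices and edges, so we regard it as a cycle of \emph{positions}, each of which carries a vertex.
By an edge of $W$ we mean an edge of this cycle.
For every vertex we fix one position that carries it, its \emph{home}.

A \emph{segment} is a sequence of consecutive edges of $W$ that covers at most one lap.
It is \emph{clear} if none of its inner positions carries a vertex of $U$.
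Let $x$ be the largest weight of a clear segment.
Then $x\le\opt$, and $x$ never decreases.

We maintain a \emph{pointer} to a position that carries the agent's current vertex.
Initially, this is the home of $s$.

\begin{definition}[Gaps]
Follow $W$ from the pointer for one lap, and let $v_1,\dots,v_{|U|}$ be the unvisited vertices in the order of their first appearance.
The \emph{gap} $g_1$ is the weight of the segment from the pointer to the first appearance of $v_1$.
For $2\le i\le|U|$, the gap $g_i$ is the weight of the segment between the first appearances of $v_{i-1}$ and $v_i$.
For $i>|U|$ we set $g_i=0$.
\end{definition}

If the agent steps to $v_1$, we move the pointer to the first appearance of $v_1$.
The new gaps are then $g_2,g_3,\dots$.
If the agent steps to another vertex $v$, we move the pointer to the home of $v$, and we write $\gamma(v)$ for the first gap after this step.

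The segment that defines $g_1$ is clear, and the agent could follow it.
This gives the following bounds.

\begin{observation}\label{obs:gap}
If $U\neq\emptyset$, then $\delta\le d(v_1)\le g_1\le x\le\opt$.
\end{observation}

The next lemma says that few choices lead to a large gap.

\begin{lemma}\label{lem:sum}
If $U\ne\emptyset$, then for every $\rho>0$,
\[
\sum_{v\in U\setminus\{v_1\}}\min\{\gamma(v),\rho\}\le\rho+\opt-x .
\]
\end{lemma}

\begin{proof}
For an edge $f$ of $W$, go backwards along $W$ from the tail of $f$, including the tail itself.
Call the first vertex of $U$ that we meet the \emph{owner} of $f$.
The value $\gamma(v)$ is the weight of the segment from the home of $v$ to the next position that carries a vertex of $U\setminus\{v\}$.
All edges of this segment are owned by $v$.
Moreover, all edges of a clear segment of weight $x$ have the same owner $v^*$.
Hence the values $\gamma(v)$ with $v\ne v^*$ sum to at most $\opt-x$.
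The term of $v^*$, if present, is at most $\rho$.
\end{proof}

\subsection{Analysis of a Phase}

We call a phase $(\rho,D)$ \emph{good} if $\rho\ge\opt/2$, $D\ge(1+\eps)\rho$, and $x\ge D-\eps\rho$ at its start.
We call the abort of a phase \emph{premature} if $x\le D$ at that moment.
Our aim is to show that a good phase is unlikely to be aborted prematurely.

Throughout this subsection, we consider a good phase, condition on the history before it, and scale the weights so that $\rho=1$.
Thus $\opt\le2$ and $1+\eps\le D\le2$.
Since $x$ never decreases, Lemma~\ref{lem:sum} shows that before every step of the phase,
\begin{equation}\label{eq:sum}
\sum_{v\in U\setminus\{v_1\}}\min\{\gamma(v),1\}\le3-D+\eps\le2 .
\end{equation}

\begin{definition}[Potential]
The \emph{depth} is the largest $j\in\{0,\dots,q\}$ such that $g_1,\dots,g_j\le\eps$.
Let $\beta_0=0$ and $\beta_j=(D-1)(1-2^{1-j})$ for $j\ge1$.
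If the depth is $j$, the \emph{potential} is
\[
\Phi=\min\{g_1,1\}-\beta_j .
\]
\end{definition}

We have $0=\beta_0=\beta_1\le\beta_2\le\dots\le1$, so $|\Phi|\le1$.
Furthermore,
\begin{equation}\label{eq:beta}
2\beta_j=D-1+\beta_{j-1}\qquad\text{for }j\ge2 .
\end{equation}

The potential does not pay for one kind of step.
A long step is \emph{exceptional} if $|S|<3q$ and one of the gaps $g_2,\dots,g_{q+1}$ exceeds $\eps$.
A \emph{hit} is an exceptional step in which the agent chooses $v_1$.

\begin{lemma}\label{lem:hits}
A good phase contains at most $2q^2$ hits.
\end{lemma}

\begin{proof}
Before every hit we have $g_1\ge\delta>1\ge\opt/2$.
Let $z$ be the pointer before the first hit, and let $z'$ be the pointer before a later hit.
The segments that define $g_1$ at these two moments both weigh more than $\opt/2$, so they share an edge $f$.
At the later moment, no unvisited vertex occurs between $z$ and the tail of $f$, or between $z'$ and the tail of $f$, endpoints included.
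Hence we meet the positions of unvisited vertices in the same order, whether we start from $z$ or from $z'$.

Order all vertices by their first appearance when $W$ is read from $z$.
Let $\tau(v)\in[0,2]$ be the weight of the segment from $z$ to the first appearance of $v$.
We have shown that, before every hit, $v_1,v_2,\dots$ are the unvisited vertices in this fixed order, and that $g_l=\tau(v_l)-\tau(v_{l-1})$ for $2\le l\le|U|$.

Let $h_1,h_2,\dots$ be the vertices chosen in the hits.
They are increasing in the fixed order.
Suppose that $h_{i+q}$ exists, and consider the moment before the $i$-th hit.
The vertices $h_i=v_1,h_{i+1},\dots,h_{i+q}$ are all unvisited, so $h_{i+q}=v_l$ for some $l\ge q+1$.
Since the step is exceptional,
\[
\tau(h_{i+q})-\tau(h_i)\ge g_2+\dots+g_{q+1}>\eps .
\]
If there were $2q^2+1$ hits, we would get $\tau(h_{2q^2+1})>2q\eps=2$, a contradiction.
\end{proof}

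\begin{lemma}\label{lem:step}
Consider a step of a good phase that starts with $x\le D$.
Let $c$ be its cost, let $\Phi$ and $\Phi'$ be the potentials before and after it, and let $H\in\{0,1\}$ indicate whether it is a hit.
Conditioned on the history before the step,
\[
\E[c+\Phi'-\Phi-3qH]\le1+2\eps .
\]
\end{lemma}

\begin{proof}
We begin with a bound that is used twice.
Suppose that $v_1\in S$ and that a step to $v_1$ results in depth at least $j\ge1$.
We claim that
\begin{equation}\label{eq:avg}
\E[\Phi']\le\frac{3-D-\beta_j}{2}+\eps .
\end{equation}
A step to $v_1$ gives $\Phi'\le\eps-\beta_j$, and a step to any other vertex $v$ gives $\Phi'\le\min\{\gamma(v),1\}$.
Note that $3-D-\beta_j\ge0$.
If $S=\{v_1\}$, the claim is immediate.
Otherwise, by~\eqref{eq:sum}, the values of $\Phi'$ over all choices sum to at most $3-D-\beta_j+2\eps$, and we divide by $|S|\ge2$.

We now distinguish five cases. In the first four, $H=0$.

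\emph{Case 1: The step is short and the depth is at most $1$.}
Here $\Phi=\min\{g_1,1\}\ge\delta$.
Since $c\le\delta+\eps$ and $\Phi'\le1$, we have $c+\Phi'-\Phi\le1+\eps$.

\emph{Case 2: The step is short and the depth is $j\ge2$.}
Here $\Phi=g_1-\beta_j$ and $c\le g_1+\eps$.
Since $d(v_1)\le g_1\le\eps$, we have $v_1\in S$.
A step to $v_1$ results in depth at least $j-1$.
By~\eqref{eq:avg} and~\eqref{eq:beta},
\[
\E[c+\Phi'-\Phi]\le\beta_j+\frac{3-D-\beta_{j-1}}{2}+2\eps=1+2\eps .
\]

In the remaining cases, the step is long.
Then $g_1\ge\delta>1$, so $\Phi=1$, and $c\le D$.
Moreover, $d(v_1)\le x\le D$, so $v_1\in S$.

\emph{Case 3: The step is long and $g_2,\dots,g_{q+1}\le\eps$.}
A step to $v_1$ results in depth $q$.
By~\eqref{eq:avg},
\[
\E[c+\Phi'-\Phi]\le D-1+\frac{3-D-\beta_q}{2}+\eps=1+(D-1)2^{-q}+\eps\le1+2\eps .
\]

\emph{Case 4: The step is long and $|S|\ge3q$.}
By~\eqref{eq:sum}, the values of $\Phi'$ over all choices, including $v_1$, sum to at most $3$.
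Thus $\E[\Phi']\le\eps$ and $\E[c+\Phi'-\Phi]\le D-1+\eps\le1+\eps$.

\emph{Case 5: The step is exceptional.}
We have $c+\Phi'-\Phi\le D\le2$ and $\E[3qH]=3q/|S|\ge1$.
\end{proof}

We use Ville's maximal inequality: a nonnegative supermartingale $(Y_t)$ with $Y_0=1$ satisfies $\Pr[\sup_tY_t\ge a]\le1/a$ for every $a>0$.

\begin{lemma}\label{lem:phase}
A good phase is aborted prematurely with probability at most $e^{-q}$.
\end{lemma}

\begin{proof}
An abort due to $\delta>D$ is never premature, by Observation~\ref{obs:gap}.
It remains to consider aborts due to the cost.
Let $C_t$, $\Phi_t$ and $N_t$ be the total cost, the potential and the number of hits after $t$ steps of the phase, and let
\[
Z_t=C_t-(1+3\eps)t+\Phi_t-\Phi_0-3qN_t .
\]
We stop this process when the phase ends or as soon as $x>D$.
By Lemma~\ref{lem:step}, every increment $\Delta$ before that time has conditional expectation at most $-\eps$.
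Also, $|\Delta|\le4q$.
Let $\lambda=1/(16q^3)$.
Since $e^u\le1+u+u^2$ for $|u|\le1$, the conditional expectation of $e^{\lambda\Delta}$ is at most
\[
1-\lambda\eps+16q^2\lambda^2=1 .
\]
Hence the stopped process $e^{\lambda Z_t}$ is a supermartingale that starts at $1$.

Suppose that the phase is aborted prematurely after $t$ steps.
Since $x$ never decreases, the process was not stopped earlier.
By the abort rule and Lemma~\ref{lem:hits},
\[
Z_t>17q^4-2-6q^3\ge16q^4 ,
\]
so $e^{\lambda Z_t}\ge e^q$.
Ville's inequality completes the proof.
\end{proof}

\subsection{Analysis of the Competitive Ratio}

We now return to the original weights and show that $\rho$ rarely grows much beyond $\opt/2$.

\begin{lemma}\label{lem:epoch}
Conditioned on the history before it, an epoch with $\rho\ge\opt/2$ fails with probability at most $\eps$.
\end{lemma}

\begin{proof}
Suppose that the epoch fails.
Its last phase is aborted prematurely, because $x\le\opt\le2\rho$.
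Its first phase is not.
Indeed, for $D=\rho$ all steps are short and cost at most $(1+\eps)\rho$, so this phase can only be aborted due to $\delta>D$.

Consider the earliest phase $(\rho,D)$ of the epoch that is aborted prematurely.
The phase before it ended with $x>D-\eps\rho$, so $(\rho,D)$ is good.
By Lemma~\ref{lem:phase} and a union bound over the $q$ possible values of $D$, this happens with probability at most $qe^{-q}\le\eps$.
\end{proof}

\begin{lemma}\label{lem:run}
Conditioned on the history before it, a run with parameter $q$ that makes $t$ steps has expected cost at most
\[
\Bigl(\bigl(\tfrac12+4\eps\bigr)t+14q^6\Bigr)\opt .
\]
\end{lemma}

\begin{proof}
Let $R$ be the parameter of the last epoch of the run, and let $R=0$ if no epoch is started.
By Observation~\ref{obs:gap}, the first epoch has $\rho\le\opt/2$.
Hence the first epoch with $\rho\ge\opt/2$, if there is one, has $\rho\le(1+\eps)\opt/2$.
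By Lemma~\ref{lem:epoch}, at least $j$ further epochs follow it with probability at most $\eps^j$.
Since $\eps\le\frac1{10}$, we obtain
\begin{equation}\label{eq:R}
\E[R]\le(1+\eps)\frac{\opt}{2}\sum_{j\ge0}\eps^j(1+\eps)^j\le(1+\eps)(1+2\eps)\frac{\opt}{2}.
\end{equation}

A phase is within its budget before its last step, and this step costs at most $2\rho$.
A phase with $t'$ steps therefore costs at most $\bigl((1+3\eps)t'+17q^4+1\bigr)\rho$.
The values of $\rho$ over all phases of the run sum to at most $(q+1)R\sum_{j\ge0}(1+\eps)^{-j}=(q+1)^2R$, and $(17q^4+1)(q+1)^2\le21q^6$.
Let $\rho_i\le R$ be the value of $\rho$ in step $i$, with $\rho_i=0$ for steps before the first epoch.
Then the cost of the run is at most
\begin{equation}\label{eq:run}
(1+3\eps)\sum_i\rho_i+21q^6R ,
\end{equation}
where $i$ ranges over the steps of the run.
The lemma follows from~\eqref{eq:R}, because $(1+\eps)(1+2\eps)\le1.32$ and $(1+\eps)(1+2\eps)(1+3\eps)\le1+8\eps$.
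\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The runs make $n-1$ steps in total, and run $i$ takes place only if $2^i\le n$.
After the last step the whole graph is known, so the return to $s$ costs at most $\opt$.
By Lemma~\ref{lem:run}, the expected total cost is at most $\opt$ times
\[
\frac{n-1}{2}+\sum_{i\,:\,2^i\le n}\Bigl(\frac{4\cdot2^i}{q_i}+14q_i^6\Bigr)+1=\frac n2+O(n^{6/7}).\qedhere
\]
\end{proof}

\section{Lower Bound of \texorpdfstring{$5n/18$}{5n/18}}\label{sec:lower}

Our graph is a sequence of blocks.
The agent enters a block through one of several edges that look the same.
One of them leads on, and the others send the agent back to the origin.
With two edges, as in~\cite{FW16}, the agent makes $\frac12$ mistakes in expectation per two vertices.
We show that three edges force $\frac56$ mistakes per three vertices.

\begin{theorem}\label{thm:lower}
For every $n\ge4$ and every randomized algorithm, there is a graph with $n$ vertices on which the expected cost of the algorithm exceeds $\frac{5n}{18}\cdot\opt$.
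\end{theorem}

\subsection{The Construction}

Let $k=\lfloor(n-1)/3\rfloor$ and $a_0=s$. See Figure~\ref{fig:graph} for an illustration.

\begin{block}
Block $i\in\{1,\dots,k\}$ consists of three vertices $a_i,b_i,c_i$ and the edge $(b_i,c_i)$.
It is entered by three edges from $a_{i-1}$, one to each of its vertices.
The identifiers $3i-2,3i-1,3i$ are assigned to its vertices by a uniformly random bijection, independently of the other blocks.
\end{block}

\begin{graphG}
We join the blocks by the edges $(c_i,b_{i-1})$ for $2\le i\le k$ and add the edges $(a_k,b_k)$ and $(c_1,s)$.
The edge $(a_k,b_k)$ is subdivided by $n-1-3k\le2$ further vertices.
These vertices and $s$ have fixed identifiers.
The edge $(c_1,s)$ has weight $1$, and all other edges have weight $0$.
Outgoing edges are shown to the agent in the order of the identifiers of their heads.
\end{graphG}

\begin{figure}[ht]
\centering
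\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=7mm,font=\small}]
\node[v] (a0) at (0,2) {$s$};
\node[v] (a1) at (3.4,2) {$a_1$};
\node[v] (a2) at (6.8,2) {$a_2$};
\node[v] (a3) at (10.2,2) {$a_3$};
\node[v] (c1) at (0.8,0) {$c_1$};
\node[v] (b1) at (2.5,0) {$b_1$};
\node[v] (c2) at (4.2,0) {$c_2$};
\node[v] (b2) at (5.9,0) {$b_2$};
\node[v] (c3) at (7.6,0) {$c_3$};
\node[v] (b3) at (9.3,0) {$b_3$};
\foreach \p/\r in {a0/a1,a1/a2,a2/a3,a3/b3,b3/c3,c3/b2,b2/c2,c2/b1,b1/c1,a0/b1,a0/c1,a1/b2,a1/c2,a2/b3,a2/c3}
  \draw[->] (\p) -- (\r);
\draw[->,very thick] (c1) to[bend left=50] node[left] {$1$} (a0);
\end{tikzpicture}
\caption{The graph $G_{10}$. Only the bold edge has positive weight.}\label{fig:graph}
\end{figure}

The graph has the Hamiltonian cycle $s,a_1,\dots,a_k,\dots,b_k,c_k,\dots,b_1,c_1,s$, so $\opt=1$.
It is outerplanar and has out-degree at most three.

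\subsection{Analysis}

A \emph{mistake at block $i$} is a move from $a_{i-1}$ to $b_i$ or $c_i$ before $a_i$ has been visited.

\begin{lemma}\label{lem:mistakes}
Every deterministic algorithm makes at least $\frac56$ mistakes at block $i$ in expectation.
\end{lemma}

\begin{proof}
Fix the identifiers in all other blocks.
Before $a_i$ is visited, the agent can reach neither the later blocks nor the subdivision vertices, so it can enter block $i$ only from $a_{i-1}$.
Until it first does so, its observations do not depend on the bijection of block $i$.
The first vertex it visits in the block is therefore uniformly distributed, and this move is a mistake with probability $\frac23$.

With probability $\frac13$, this vertex is $c_i$.
Until the agent visits $a_i$ or $b_i$, its observations are then unchanged if we swap the identifiers of these two vertices.
With conditional probability $\frac12$, it thus visits $b_i$ before $a_i$, which is a second mistake.
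In total, we get at least $\frac23+\frac16=\frac56$.
\end{proof}

\begin{lemma}\label{lem:walks}
Every mistake at block $i$ starts a closed subwalk of the agent's route that contains $(c_1,s)$ and has at least $3i-1$ edges.
These subwalks do not overlap in time, and all of them end before the first visit of $a_k$.
\end{lemma}

\begin{proof}
The only edge into $a_i$ starts at $a_{i-1}$.
After the mistake, the agent therefore has to return to $a_{i-1}$, and we let the subwalk end at the first such return.
It passes through $c_i,b_{i-1},c_{i-1},\dots,b_1,c_1,s,a_1,\dots,a_{i-1}$, which are $3i-1$ vertices.
It ends before the next mistake at block $i$ and before the first visit of $a_i$.
All mistakes at later blocks happen after that visit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the random choices of the algorithm.
By Lemma~\ref{lem:walks}, it pays at least $1$ for every mistake, and it pays $1$ more to return to $s$ after visiting $a_k$.
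By Lemma~\ref{lem:mistakes}, its expected cost over the random identifiers is at least
\[
\frac56k+1\ge\frac{5(n-3)}{18}+1>\frac{5n}{18}.
\]
We average over the random choices of the algorithm.
It follows that the same bound holds for its expected cost on some fixed assignment of identifiers.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the best randomized competitive ratio for exploring weighted directed graphs lies between $\frac{5n}{18}$ and $\frac n2+o(n)$, while the deterministic ratio is $n-1$~\cite{FW16}.
The same arguments apply when all edges have weight $1$.
In that case, the deterministic ratio is $\frac n2+\frac12-\frac1n$~\cite{FW16}, and randomization again gains a constant factor.

\begin{corollary}
On unweighted directed graphs, \textsc{Explore} has competitive ratio $\frac{3n}{8}+O(n^{6/7})$, and no randomized algorithm has competitive ratio below $\frac{5n}{36}-1$.
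\end{corollary}

\begin{proof}
For the lower bound, give all edges of $G_n$ weight $1$.
Then $\opt=n$.
By Lemmas~\ref{lem:mistakes} and~\ref{lem:walks} and the same averaging as above, some assignment of identifiers forces an expected cost of at least
\[
\frac56\sum_{i=1}^k(3i-1)\ge\frac54k^2\ge\frac{5(n-3)^2}{36}\ge\Bigl(\frac{5n}{36}-1\Bigr)n .
\]

For the upper bound, number the steps of the entire exploration from $1$ to $n-1$.
Before step $i$, exactly $i$ vertices are visited, so all finite values $d(v)$ are at most $i$.
A phase can be aborted only if $\delta>\rho$ or if one of its steps has cost more than $\rho$.
Every epoch that fails before step $i$ therefore has $\rho<i$, and the first epoch of a run has $\rho=\delta/2$.
Hence $\rho_i\le\min\{(1+\eps)i,R\}$ in~\eqref{eq:run}.
By~\eqref{eq:R}, the expected cost of a run is at most
\[
(1+8\eps)\sum_i\min\Bigl\{i,\frac{\opt}{2}\Bigr\}+14q^6\,\opt ,
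\]
where $i$ ranges over its steps.
We sum over the runs as in the proof of Theorem~\ref{thm:upper} and use $\opt\ge n$.
The competitive ratio is then at most
\[
\sum_{i=1}^{n-1}\min\Bigl\{\frac in,\frac12\Bigr\}+O(n^{6/7})\le\frac{3n}{8}+O(n^{6/7}).\qedhere
\]
\end{proof}

It remains open to determine the leading constants.
Our algorithm does not remember which vertices it has passed over in earlier choices, and using this information may lead to a better upper bound.

\end{document}
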